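# Myopic Coding Approaches Capacity with Buffers Independent of the Network Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how much rate is lost when each relay in a network can store only $s$ bits. For a cascade of identical discrete memoryless channels with positive dispersion, we show that the loss is $\Theta(\sqrt{\log s/s})$, with constants that do not depend on the number of hops. An arbitrarily long chain of relays therefore needs the same order of buffer as a single relay. Earlier schemes for line networks needed buffers that grow with the number of hops to keep the rate from vanishing. Our converse holds for all codes and does not assume that the relay decodes. We extend the achievability result to unicast in arbitrary networks of noisy links. Finally, we consider homogeneous multiple-relay channels with broadcast and interference of finite range. We show that local cooperation and bounded buffers approach the capacity under full cooperation, uniformly in the number of nodes.

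**Index Terms:** Capacity, channel dispersion, finite buffer, line network, multiple-relay channel, myopic coding.

## I. Introduction

### A. Relay Networks

Data in a large network reach their destination through many relays. Information theory usually allows each relay to remember everything it has received and to cooperate with every other node [1]–[3]. Real relays have small memories, which are fixed before the size of the network is known. In this paper, we study the rates that such relays can support.

### B. Omniscient Coding and Myopic Coding

Ong and Motani [4] call unrestricted cooperation *omniscient coding*. They contrast it with *myopic coding*, in which a node works with a few neighbors and keeps a few blocks of data. They derived rates for myopic decode-forward, found them close to those of omniscient decode-forward in small Gaussian networks at low SNR, and showed that they stay bounded away from zero as the number of nodes $T$ grows.

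Two issues remain. First, this compares two decode-forward strategies, so it does not tell us what myopia costs relative to capacity. Second, the buffer in [4] is counted in blocks. Decoding errors accumulate along the route, so the block length, and with it the buffer in bits, grows with $T$.

### C. Coding with Finite Buffers

Earlier work suggests that the second issue is serious. Niesen, Fragouli, and Tuninetti [5] considered a line of relays that all process the same blocks of a fixed length. They showed that the limiting rate as $T\to\infty$ is at most the zero-error capacity, which is zero for the binary symmetric channel. Blocks of length $\Theta(\log T)$ are necessary and sufficient to do better.

Yang *et al.* [6] studied the buffer size directly and achieved rate $\Omega(1/\log T)$ with $O(\log\log T)$ bits. The batched codes of Wang *et al.* [7] achieve a constant rate with $O(\log T)$ bits.

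### D. Contributions

We address two questions:

- Can relays whose buffers do not grow with the network approach the capacity?
- How does the loss in rate depend on the size of the buffer?

Our results are as follows.

- For a cascade of identical channels with positive dispersion, a buffer of $\Theta(\epsilon^{-2}\log(1/\epsilon))$ bits is necessary and sufficient to come within $\epsilon$ of the capacity. The constants do not depend on $T\ge3$ (Theorem 2).
- A buffer of the same order per link approaches the max-flow of any network of noisy links (Theorem 3).
- In a homogeneous multiple-relay channel of finite range, myopic coding approaches the unrestricted capacity uniformly in $T$ (Theorem 4). The proof needs no formula for that capacity.
- In the Gaussian line network of [4] with path loss exponent above two, a fixed number of bits per relay supports a rate bounded away from zero (Theorem 5).

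Our code design borrows from fault-tolerant computation. Hierarchical error correction on a noisy line is due to Tsirelson [8] and Gács [9]. Gács's automaton stores a positive density of information, which already suggests that some positive rate is possible with finite-state relays. We use level reduction as in [10], and concatenate codes of growing length as in [11], [12]. For our purposes the redundancy must vanish polynomially with the noise level while the memory stays fixed. We prove this from first principles in Theorem 1.

The converse uses the fact that a relay cannot both preserve the message and discard the noise unless it can nearly decode. Related tensions underlie the bounds of [13]–[15] for relays with unlimited memory. We also use the derivative formula behind the generalized area theorem [16]. To our knowledge, the resulting lower bound on the buffer size is new.

### E. Paper Outline

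Section II defines finite buffers and states our basic coding theorem. Section III treats cascades and general networks of links. Section IV treats multiple-relay channels with interference, and Section V concludes. The two longer proofs are in the appendices.

## II. Myopic Coding with Finite Buffers

### A. What is a Finite Buffer?

**Definition 1.** An *$s$-bit relay* has a state $\sigma_i\in\{0,1\}^s$, with $\sigma_0$ fixed. At time $i$ it transmits $x_i=\psi_i(\sigma_{i-1})$, receives $y_i$, and moves to $\sigma_i=\phi_i(\sigma_{i-1},y_i)$.

The maps $\psi_i$ and $\phi_i$ are part of the code. As in [4], they may depend on the node and on the time. Thus $s$ counts everything that the relay retains about its received signal, including working memory, but does not count its clock or its program. The source and the destination are unrestricted.

**Definition 2.** A rate $R$ is *achievable with $s$-bit relays* if there are codes that use such relays and have lengths $n\to\infty$, at least $e^{nR}$ equally likely messages, and error probabilities tending to zero.

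Logarithms are natural unless a base is shown, and $a_+=\max\{a,0\}$.

### B. Myopic Coding over Unreliable Bit Pipes

A *bit pipe* carries one bit per slot and occasionally corrupts it. For a path of bit pipes, the *error set* is the set of (pipe, slot) pairs at which a corruption occurs.

**Definition 3.** A random set $\mathcal F$ is *$\delta$-sparse* if $\Pr\{\mathcal A\subseteq\mathcal F\}\le\delta^{|\mathcal A|}$ for every fixed set $\mathcal A$.

The error set is $\delta$-sparse if, given the message and all earlier slots, the pipes fail independently in each slot with probabilities at most $\delta$. A subset of a $\delta$-sparse set is also $\delta$-sparse.

**Theorem 1.** There are absolute constants $\alpha,\delta^*>0$ with the following property. For every $0<\delta\le\delta^*$ and every $h$, there is a sequence of codes, with lengths tending to infinity, for paths of at most $h$ bit pipes such that:

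1. the rate is at least $1-\delta^\alpha$ bits per slot;
2. each relay transmits a function of the slot number and the last five bits that it received;
3. the error probability tends to zero, uniformly over all $\delta$-sparse error sets.

The proof can be found in Appendix A.

Each relay cuts the stream into groups of at most three bits and applies a map to each group. Unlike in [5], the group boundaries change from hop to hop. A long stretch of relays can therefore jointly correct errors in a code far too long for any one of them to store.

## III. Myopic Coding in the Cascade Channel

### A. Channel Model

Node 1 is the source, node $T\ge3$ is the destination, and the other nodes are relays. Each node $t<T$ is joined to node $t+1$ by an independent copy of a discrete memoryless channel $W$, with finite alphabets $\mathcal X,\mathcal Y$ and capacity $C$. With unrestricted relays, the capacity of the cascade is $C$. Let $C(T,s)$ be the supremum of the rates achievable with $s$-bit relays.

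For an input distribution $P$, let $\imath(x;y)=\log[W(y|x)/(PW)(y)]$. The *dispersion* $V$ is the minimum of $\operatorname{Var}\imath(X;Y)$ over all capacity-achieving $P$ [17]. It is positive for all nontrivial binary symmetric and erasure channels.

### B. Achievable Rates and Converse

**Theorem 2.** Suppose that $V>0$. There are positive constants $c_1,c_2,s_0$, depending only on $W$, such that for all $s\ge s_0$ and all $T\ge3$,
$$
c_1\sqrt{\frac{\log s}{s}}\;\le\;C-C(T,s)\;\le\;c_2\sqrt{\frac{\log s}{s}}. \tag{1}
$$
If $V=0$, then $C-C(T,s)=O(\log s/s)$ uniformly in $T$.

The first inequality in (1) is proved in Appendix B. We now prove the other two claims, starting from a standard inner code.

**Lemma 1.** Let both alphabets have size at most $q$, and fix $a>0$. For all $m\ge m_0(a,q)$ there is a code of length $m$ with $2^k$ codewords, maximal error probability at most $m^{-a}$, and
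$$k\log2\ge mC-c(a,q)\sqrt{m\log m}.$$
If $V=0$, then $\sqrt{m\log m}$ can be replaced by $\log m$.

*Proof.* Take i.i.d. inputs with a capacity-achieving distribution that attains $V$. For every $u>0$, Feinstein's lemma [18] gives a code with maximal error probability at most
$$\Pr\Big\{\sum_{i=1}^m\imath(X_i;Y_i)\le k\log2+u\Big\}+e^{-u}.$$
Take $u=\log(2m^a)$. We have $Ee^{\imath}\le q$ and $Ee^{-\imath}\le1$, so Bernstein's inequality applies with constants depending only on $q$. This gives the first claim, with $k=0$ if the stated bound is negative. If $V=0$, the sum equals $mC$ almost surely. ∎

Let $m=\lfloor s/(6\lceil\log_2q\rceil)\rfloor$. Use Lemma 1 on every link with $a=1/\alpha$, and treat each block of $m$ channel uses as one slot. The $k$ bit positions of the packets form $k$ paths of bit pipes, whose error sets are $m^{-1/\alpha}$-sparse. Apply Theorem 1 to each of these paths.

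A relay stores the block that it is currently receiving and the last five packets that it decoded. Since $k\le m\log_2q$, this takes at most $s$ bits. The error probability tends to zero by the union bound over the $k$ paths. The rate is at least
$$\Big(1-\frac1m\Big)\frac{k\log2}{m},$$
which proves both upper bounds on $C-C(T,s)$. ∎

### C. Performance Comparison

The table compares Theorem 2 with earlier schemes, for a channel such as the binary symmetric channel.

| Strategy | Buffer in bits | Rate over $T$ nodes |
|---|---|---|
| Aligned blocks of fixed length [5] | $O(1)$ | tends to $0$ |
| Yang *et al.* [6] | $O(\log\log T)$ | $\Omega(1/\log T)$ |
| Block decode-forward [5], [7] | $O_\epsilon(\log T)$ | $C-\epsilon$ |
| Theorem 2 (order optimal) | $\Theta(\epsilon^{-2}\log(1/\epsilon))$ | $C-\epsilon$ |

### D. Extending to Arbitrary Networks of Links

**Theorem 3.** Consider any finite directed graph with one source and one destination. Let its edges be independent discrete memoryless channels with capacities $C_e$ and alphabets of size at most $q$. Give each relay $s\ge s_0(q)$ bits for each incident edge. Then the rate
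$$
\min_{\mathcal S}\ \sum_{e\text{ leaving }\mathcal S}\Big(C_e-c(q)\sqrt{\tfrac{\log s}{s}}\Big)_+
$$
is achievable. The minimum is over node sets $\mathcal S$ that contain the source but not the destination.

*Proof.* Choose $m$ and $a$ as above, so that edge $e$ carries $k_e$ bits per slot by Lemma 1. Decompose an integral maximum flow for the capacities $k_e$ into simple paths of unit flow. Give each path its own bit position on each of its edges, and apply Theorem 1 to it. The buffer count is as before. The rate is at least the minimum cut for the edge capacities $(1-1/m)k_e\log2/m$. Lemma 1 and the bound $C_e\le\log q$ complete the proof. ∎

## IV. Myopic Coding in the Multiple-Relay Channel

### A. Channel Model

We now allow broadcast and interference. A $T$-node discrete memoryless multiple-relay channel is *homogeneous with range $r$* if
$$
p(y_2,\dots,y_T\mid x_1,\dots,x_{T-1})=\prod_{t=2}^{T}w(y_t\mid x_{t-r},\dots,x_{t+r}).
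$$
Here the finite input alphabet contains an idle symbol $0$, and $x_t=0$ for $t\notin\{1,\dots,T-1\}$. We assume that the channel from $x_{t-1}$ to $y_t$ has positive capacity when all other nodes are idle.

Let $C_T$ be the capacity with unrestricted relays. It is the best rate of any omniscient strategy, whether based on decode-forward or not.

### B. Achievable Rates

**Theorem 4.** For every such $w$ and every $\epsilon>0$, there is an $s$ such that $C_T-\epsilon$ is achievable with $s$-bit relays for every $T$. Moreover, $C_T$ converges as $T\to\infty$.

*Proof.* We let nodes cooperate fully inside segments of bounded length, and isolate the segments by idle gaps. Crossing a gap is slow, so we share this cost among many routes whose gaps lie in different places.

Let $C^*=\limsup_T C_T$ and $R=C^*-\epsilon$. We first show that $R-\epsilon$ is achievable for all large $T$ with a single value of $s$. We may assume $R>0$.

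*Routes.* Link $t$ joins nodes $t$ and $t+1$. A *segment* of length $\lambda$ consists of $\lambda$ consecutive links. Call $\lambda$ *good* if $C_{\lambda+1}>R$. There are infinitely many good lengths.

Put $g=r+1$ and fix a large integer $p$. Choose a good $\lambda\ge pg$, and good $\lambda_1<\dots<\lambda_p$ with $\lambda_{j+1}-\lambda_j\ge\lambda+g$. For $T-1\ge2\lambda_p+g$ and $1\le j\le p$, define route $j$ as follows.

- The first $\lambda_j$ links form a segment, and so do the last $\lambda_j$ links.
- The integers $t$ with $(j-1)g\le t\bmod(\lambda+g)<jg$ separate the remaining integers into runs of length $\lambda$. A run is a segment if it lies between the two end segments, with at least $g$ links separating it from each.
- Every other link is a *single link*.

A single link of route $j$ either has one of the $g$ residues above, or is among the $\lambda+g$ links after the first segment, or is among the $\lambda+g$ links before the last segment. For a given link, each possibility occurs for at most one $j$. Hence each link is a single link of at most three routes.

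*Rounds.* For large $m$, put $k=\lfloor mR/\log2\rfloor$. For each of the $p+1$ chosen lengths, take a code of length $m$ that carries $k$ bits across an isolated segment with maximal error probability at most $\delta$. Such codes exist by the definition of a good length, using concatenation and expurgation.

A round begins with $p$ phases of length $m$. In phase $j$, every segment of route $j$ runs its code and all other nodes are idle. Nodes of different segments are more than $r$ apart, so the segments behave as isolated, independent channels.

In the rest of the round, the single links carry their packets. Links that are congruent modulo $r+2$ do not interfere. Hence $3(r+2)c_wk$ channel uses suffice for a maximal error probability of $\delta$ per packet, where $c_w$ depends only on $w$.

*Outer code.* Each route is now a path of packet links, with one packet per round and a $\delta$-sparse error set. Apply Theorem 1 to each bit position of each route. The rate is at least
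$$\frac{(1-\delta^\alpha)\,pk\log2}{pm+3(r+2)c_wk}.$$
This exceeds $R-\epsilon$ if we take $p$ large, then $\delta$ small, then $m$ large. A node stores its observations in the current round and at most five packets per route, so its buffer does not depend on $T$.

Thus $C^*-2\epsilon$ is achievable with a fixed buffer for all large $T$. Since $\epsilon$ is arbitrary, $C_T\to C^*$. In particular, this rate is at least $C_T-3\epsilon$ for all large $T$.

Each of the finitely many remaining networks can be treated as one segment, with a block code of rate close to $C_T$. Taking the largest of the resulting buffers and rescaling $\epsilon$ proves the theorem. ∎

### C. The Gaussian Multiple-Relay Channel

The path loss model of [4] has infinite range, so Theorem 4 does not cover it. We can nevertheless make the buffers in its large-network result finite. Let the nodes have unit spacing on a line and power $P$, and let node $t$ receive
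$$Y_t=\sum_{u\ne t}|u-t|^{-\eta/2}X_u+Z_t,$$
where the noises $Z_t$ are independent standard Gaussian variables.

**Theorem 5.** For $\eta>2$ and $P>0$, there are $R>0$ and $s$ such that $R$ is achievable with $s$-bit relays for every $T$.

*Proof.* Choose $r\ge2$ with $2\sum_{j\ge r-1}j^{-\eta/2}\le1/2$. The residue classes of nodes modulo $r$ take turns to send $\pm\sqrt P$. At the next node after each active node, the interference has magnitude at most $\sqrt P/2$. A sign decision therefore errs with probability at most a constant below $1/2$, independently given the inputs.

Repeating each bit a fixed number of times and taking a majority gives bit pipes with a $\delta$-sparse error set, for any chosen $\delta>0$. Theorem 1 applies. ∎

## V. Conclusion

We showed that the buffer needed to approach capacity is determined by the desired gap and not by the size of the network. For cascades with positive dispersion we found its exact order, $\epsilon^{-2}\log(1/\epsilon)$. For homogeneous multiple-relay channels of finite range, myopic coding comes arbitrarily close to the best omniscient strategy.

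We have not determined the leading constant in (1). It also remains to extend Theorem 4 to path loss of infinite range, and to obtain the same achievable rates with relays that have no clock.

## Appendix A: Proof of Theorem 1

We view the positions in the bit stream as wires and the relays as layers of a circuit.

### A. Circuits and Faults

A *circuit* acts on a row of binary wires through a sequence of layers. Each layer partitions the wires into intervals of length $\ell\le3$ and applies a *gate*, an arbitrary map $\{0,1\}^\ell\to\{0,1\}^\ell$, to each interval. Idle wires carry identity gates.

A *run with fault set $\mathcal F$* is an assignment of values to the wires, before and after each layer, in which every gate outside $\mathcal F$ acts correctly. Gates in $\mathcal F$ may output anything.

Given an encoder and a decoder for $k$-bit messages, call $\mathcal F$ *harmless* if every run with fault set $\mathcal F$ that starts from an encoded message is decoded to that message. A circuit *stores $k$ bits at noise $\delta$ with failure probability $\pi$* if, for some encoder and decoder, every $\delta$-sparse random fault set is harmless with probability at least $1-\pi$.

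### B. Codebook Generation

The following lemma performs $K$ copies of a gate with little redundancy, while tolerating one fault.

**Lemma 2.** There are absolute constants $b,K^*$ such that for every $K\ge K^*$ there are integers $N\le K+\sqrt K$ and $D$, and disjoint nonempty sets $\mathcal V(x)\subseteq\{0,1\}^N$ for $x\in\{0,1\}^K$, with the following property.

For every gate $f$ on $\ell\le3$ wires, there is a circuit $\Gamma_f$ on $\ell$ blocks of $N$ wires, with $D$ layers and at most $K^b$ gates. In any run of $\Gamma_f$ with at most one fault and arbitrary input blocks $z_1,\dots,z_\ell$, there are $x_1,\dots,x_\ell\in\{0,1\}^K$ such that:

1. if $z_j\in\mathcal V(x)$, then $x_j=x$;
2. output block $j$ lies in $\mathcal V(x'_j)$, where $(x'_1,\dots,x'_\ell)$ results from applying $f$ coordinatewise to $(x_1,\dots,x_\ell)$.

*Proof.* Take a systematic binary linear code with $K$ data bits and $O(\log K)$ check bits that corrects eight errors, such as a shortened BCH code. A block consists of these *code wires* and $O(\log K)$ *work wires*. Let $\mathcal V(x)$ contain the blocks whose code wires differ from the codeword of $x$ in at most four places.

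For a word $z$ on the code wires, let $\bar z$ be the codeword within distance eight of $z$, if there is one. Otherwise, let $\bar z$ be the codeword with the same data bits as $z$. In both cases, $\bar z-z$ is a function of the syndrome of $z$.

We first describe a sequential program. Each instruction involves at most three wires, not necessarily adjacent, and overwrites one of them. A fault changes at most three wires arbitrarily, at one moment between instructions.

*A step.* Fix $f$ and a data position $a$. The *targets* are the $a$-th data wire and all check wires of each block. Their *desired values* are obtained by applying $f$ to the $a$-th data bits of $\bar z_1,\dots,\bar z_\ell$ and re-encoding.

By linearity, the desired values are functions of the syndromes and the current target values, which make up $O(\log K)$ bits. Any such function can be evaluated from its disjunctive normal form with $K^{O(1)}$ instructions and two spare wires. The step has two phases.

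- *Read.* Nine disjoint work areas run one after another. Each clears itself, computes the syndromes, and computes and stores the desired values. It writes only to its own wires.
- *Write.* For each target in turn, clear a scratch area of constant size. Compute there the majority of the nine stored values, and copy the result to the target.

Suppose that the blocks begin a fault-free step within distance eight of codewords. Then all targets receive their desired values and the other code wires do not change.

Suppose instead that the blocks begin within distance four and that the step contains one fault. Throughout the read phase they remain within distance seven of the same codewords. An area can hold wrong values only if it was running when the fault occurred or if the fault hit one of its wires. So at least five of the nine areas are correct. In the write phase, only the target being processed at the time of the fault can be written wrongly. Counting this target and the wires that were hit, the fault creates at most four wrong code wires.

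*A sweep.* An $f$-sweep performs the steps $a=1,\dots,K$. Every code wire is a target at least once, so errors present at the start are removed. This gives two facts.

- (a) If the blocks start within distance four of codewords and there is at most one fault, they stay within distance eight of the updated codewords between steps. They end within distance four of the codewords obtained by applying $f$ coordinatewise.
- (b) A fault-free identity sweep turns any input into exact codewords. Indeed, a block within distance eight of a codeword is corrected, and any other block becomes a codeword in the first step.

For an identity sweep, the desired values of a block depend on that block alone. So (a) then holds for each block separately, whatever the other blocks contain.

*The program.* Perform two identity sweeps and then an $f$-sweep. At least one identity sweep is fault-free. By (a) and (b), after both identity sweeps each block $j$ is within distance four of the codeword of some $x_j$. Applying (a) to each block separately gives claim 1. Applying (a) to the last sweep gives claim 2.

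*Locality.* Implement each instruction by bringing its wires together with adjacent swaps, applying it, and undoing the swaps. Use one such gate per layer. Swaps only relocate values, so a faulty gate amounts to a change of at most three wires just before or just after the instruction. Finally, pad the finitely many circuits $\Gamma_f$ with idle layers to a common depth. Their sizes are polynomial in $K$. ∎

### C. Encoding and Decoding

Given a circuit $\mathcal C$, form $\mathcal C^{(K)}$ by replacing every wire with a block and every gate $f$ with $\Gamma_f$.

**Lemma 3.** If $\mathcal C$ stores $k$ bits at noise $K^{2b}\delta^2$ with failure probability $\pi$, then $\mathcal C^{(K)}$ stores $Kk$ bits at noise $\delta$ with failure probability $\pi$.

*Proof.* Encode $K$ messages for $\mathcal C$. This assigns a vector $x\in\{0,1\}^K$ to each input wire, and we place a fixed element of $\mathcal V(x)$ on the corresponding block. Define the *reading* of a block to be $x$ if the block lies in $\mathcal V(x)$, and zero if it lies in none of these sets. To decode, read the output blocks and apply the decoder of $\mathcal C$ in each coordinate.

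Let $\mathcal F$ be the fault set of $\mathcal C^{(K)}$. Let $\mathcal F'$ contain the gates of $\mathcal C$ whose replacements have at least two faults. The replacements are disjoint. So if $\mathcal F$ is $\delta$-sparse, a union bound over one pair of gates in each replacement shows that $\mathcal F'$ is $K^{2b}\delta^2$-sparse.

Fix a run of $\mathcal C^{(K)}$. Label each block entering the replacement of a gate outside $\mathcal F'$ by the vector $x_j$ of Lemma 2. Label all other blocks at layer boundaries of $\mathcal C$ by their readings. By claim 1, a block in $\mathcal V(x)$ always has label $x$. By claim 2, every gate outside $\mathcal F'$ acts correctly on the labels.

The labels thus form $K$ runs of $\mathcal C$ with fault set $\mathcal F'$. Hence $\mathcal F$ is harmless whenever $\mathcal F'$ is. ∎

### D. Achievable Rates and Probability of Error Analysis

Put
$$\delta_0=3\delta,\qquad \delta_{j+1}=\delta_j^{3/2},\qquad K_j=\lfloor\delta_j^{-1/(4b)}\rfloor.$$
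Then $K_j^{2b}\delta_j^2\le\delta_{j+1}$, and $K_j\ge K^*$ if $\delta^*$ is small.

One wire with $h$ idle layers stores one bit at noise $\delta_J$ with failure probability $h\delta_J$. Apply Lemma 3 with $K_{J-1},\dots,K_0$ in turn. The resulting circuit has at least $h$ layers and stores $\prod_{j<J}K_j$ bits at noise $3\delta$ with failure probability $h\delta_J$. The number of stored bits per wire is at least
$$
\prod_{j<J}(1+K_j^{-1/2})^{-1}\ge1-\sum_{j\ge0}K_j^{-1/2}\ge1-\tfrac12\delta^\alpha,
$$
where $\alpha=1/(10b)$ and $\delta^*$ is small enough.

The source sends the encoded input wires in order, one per slot. The $t$-th relay performs layer $t$. It receives wire $i$ in slot $i+3(t-1)$ and transmits the new value of wire $i$ in slot $i+3t$. This value depends only on wires $i-2,\dots,i+2$, which are the last five bits received. The destination performs all remaining layers itself and then decodes.

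Declare a gate faulty if a pipe corrupted one of its inputs. The transmitted values, followed by those computed at the destination, form a run with this fault set. Distinct gates have disjoint sets of at most three inputs, so the fault set is $3\delta$-sparse. The error probability is therefore at most $h\delta_J$, which tends to zero as $J\to\infty$. The additional $3h$ slots are negligible in the same limit. ∎

## Appendix B: Proof of the Converse in Theorem 2

We show that, near capacity, the input of the first link can be approximately decoded in blocks of length $O(s)$. We then show that such decoding forces a loss in rate.

Merge inputs of $W$ that have identical rows. This changes neither $C$ nor $V$. There is then a $\gamma>0$ such that, with $d$ denoting Hamming distance,
$$
\sum_{y}\sqrt{W^L(y|x)\,W^L(y|\hat x)}\le e^{-\gamma d(x,\hat x)}\qquad\text{for all }x,\hat x\in\mathcal X^L. \tag{2}
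$$

We repeatedly use two consequences of the inequality $\xi_+\le e^\xi$:
$$
Ee^{\xi}\le1\ \Rightarrow\ E\xi_+\le1,\qquad\qquad Ee^{-\xi}\le1\ \Rightarrow\ E\xi_+\le E\xi+1. \tag{3}
$$

### A. Removing the Noise Implies Approximate Decoding

In the next lemma, $F$ is a summary of a received block $Y$, and $G$ is side information. The variable $A$ measures how much noise the summary retains. The term $I(X;Y|F,G)$ measures how much information about the input it loses.

**Lemma 4.** Let the finite random variables $(G,X,Y,F)$ have distribution $p(g,x)W^L(y|x)p(f|g,y)$. Draw $\hat X$ from $p(x|G,Y)$, independently of $(X,F)$ given $(G,Y)$. Put
$$A=\log\frac{p(F|G,Y)}{p(F|G,X)}.$$
Then for every $a$,
$$
E\big(\gamma d(X,\hat X)-a\big)_+\le E(A-a)_++I(X;Y|F,G)+2.
$$

*Proof.* It suffices to fix $G$ and drop it from the notation. Let $B=\log[p(X|Y)/p(X|F)]$. Then $EB=I(X;Y|F)$ and $Ee^{-B}\le1$. Bayes' rule gives $A-B=\log[p(Y|F)/W^L(Y|X)]$, and hence
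$$
e^{-(A+B)/2}=\frac{p(X|F)}{p(X|Y)}\sqrt{\frac{W^L(Y|X)}{p(Y|F)}}.
$$

Define $\hat A$ and $\hat B$ with $\hat X$ in place of $X$, and put
$$\xi=\gamma d(X,\hat X)-\tfrac12(A+B+\hat A+\hat B).$$
The joint distribution is $p(f)p(y|f)p(x|y)p(\hat x|y)$. Therefore, by (2),
$$
Ee^{\xi}\le\sum_{f,x,\hat x}p(f)p(x|f)p(\hat x|f)\,e^{\gamma d(x,\hat x)}\sum_y\sqrt{W^L(y|x)W^L(y|\hat x)}\le1.
$$
The pairs $(A,B)$ and $(\hat A,\hat B)$ have the same distribution, so
$$E(\gamma d(X,\hat X)-a)_+\le E\xi_++E(A-a)_++EB_+.$$
The lemma follows from (3). ∎

### B. Approximate Decoding Implies a Rate Loss

**Lemma 5.** Let $V>0$. There are constants $\beta,c>0$, depending only on $W$, with the following property. Let $(G,X,Y)$ have distribution $p(g,x)W^L(y|x)$. Suppose that a possibly randomized estimate $\hat X$ formed from $(G,Y)$ satisfies
$$\Pr\{d(X,\hat X)>\beta L\}\le\pi,\qquad\text{where } e^{-\beta L}\le\pi\le\beta^4.$$
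Then
$$I(X;Y|G)\le LC-c\sqrt{L\log(1/\pi)}.$$

*Proof.* We perturb $W$ so that its capacity falls faster than this mutual information does.

*The perturbed channel.* Let $Q$ be the capacity-achieving output distribution. It is positive on every reachable output. On the support of $W$, define
$$
u(x,y)=D\big(W(\cdot|x)\,\|\,Q\big)-\log\frac{W(y|x)}{Q(y)},\qquad W_\theta(y|x)=W(y|x)\big(1+\theta u(x,y)\big).
$$
Let $\mu=\max|u|$. For $0\le\theta\le1/(2\mu)$, $W_\theta$ is a channel with the same support as $W$.

The derivative $\partial_\theta I(P,W_\theta)$ is jointly continuous in $P$ and $\theta$. At $\theta=0$ and a capacity-achieving $P$, it equals $-\operatorname{Var}\imath(X;Y)\le-V$. By Danskin's theorem [19], the right derivative of a maximum over a compact set is the largest derivative among the maximizers. Hence there is a $\theta_1\in(0,1/(2\mu)]$ such that
$$
C(W_\theta)\le C-\theta V/2\qquad\text{for }0\le\theta\le\theta_1. \tag{4}
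$$

*The derivative of the mutual information.* Keep the distribution of $(G,X)$ fixed, and let $I(\theta)$ be the value of $I(X;Y|G)$ under $W_\theta^L$. Put $u_i=u(X_i,Y_i)/(1+\theta u(X_i,Y_i))$, so that $|u_i|\le2\mu$. Differentiating $I(\theta)=H(X|G)+E_\theta\log p_\theta(X|G,Y)$ gives
$$I'(\theta)=\sum_{i=1}^LE_\theta\big[u_i\log p_\theta(X|G,Y)\big].$$

Factor $p_\theta(X|G,Y)=p_\theta(X_i|G,Y)\,p_\theta(X|G,X_i,Y)$. The second factor does not depend on $Y_i$, and $u_i$ has mean zero given $G$, $X$, and the other outputs. Only the first factor contributes, so
$$
I'(\theta)\ge-2\mu\sum_{i=1}^LH_\theta(X_i|G,Y). \tag{5}
$$

*The estimate survives the perturbation.* For each input $x$,
$$\sum_y\frac{W_\theta(y|x)^2}{W(y|x)}\le1+\theta^2\mu^2.$$
By the Cauchy–Schwarz inequality, the same estimate satisfies
$$
\Pr\nolimits_\theta\{d(X,\hat X)>\beta L\}\le\sqrt{\pi e^{L\theta^2\mu^2}}\le\pi^{1/4}\le\beta
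$$
for all $0\le\theta\le\theta_2$, where $\theta_2=\sqrt{\log(1/\pi)/(2L\mu^2)}$. Its average symbol error probability is thus at most $2\beta$.

With $h_2$ denoting binary entropy, choose $\beta\le1/4$ so small that
$$\beta\le2\mu^2\theta_1^2\qquad\text{and}\qquad h_2(2\beta)+2\beta\log|\mathcal X|\le\frac{V}{8\mu}.$$
The first condition gives $\theta_2\le\theta_1$. The second, together with Fano's inequality, concavity, and (5), gives $I'(\theta)\ge-LV/4$ on $[0,\theta_2]$. By (4),
$$
I(0)\le I(\theta_2)+\frac{\theta_2LV}{4}\le LC-\frac{\theta_2LV}{4}.
$$
This is the stated bound. ∎

### C. Applying the Buffer Constraint

Suppose that $C-\epsilon$ is achievable with $s$-bit relays, where $\epsilon>0$. Put
$$a=s\log4,\qquad L=\Big\lceil\frac{2a}{\beta\gamma}\Big\rceil.$$

Let $\mathbf X$ be the source codeword and $\mathbf Z$ the sequence received by node 3. The destination learns about the message only through $\mathbf Z$. Take a sufficiently long code and pad its length to $n=JL$. Fano's inequality gives
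$$
I(\mathbf X;\mathbf Z)\ge n(C-2\epsilon). \tag{6}
$$

Divide time into $J$ blocks of length $L$. In block $j$, let $X_j,Y_j$ be the input and output of the first link, and $U_j,Z_j$ those of the second link. Let $S_j$ be the state of node 2 at the end of the block. Both $U_j$ and $S_j$ are functions of $(S_{j-1},Y_j)$. Write $Z^j=(Z_1,\dots,Z_j)$, and define
$$G_j=(S_{j-1},Z^{j-1}),\qquad F_j=(S_j,Z_j).$$
Then $(G_j,X_j,Y_j,F_j)$ has the form required by Lemma 4. Given $(G_j,X_j)$, the pair $(Y_j,F_j)$ is independent of $\mathbf X$.

*The relay loses little information.* Since $G_{j+1}$ is a function of $(G_j,F_j)$,
$$
\begin{aligned}
I(\mathbf X;G_{j+1})-I(\mathbf X;G_j)&\le I(X_j;F_j|G_j)\\
&=I(X_j;Y_j|G_j)-I(X_j;Y_j|F_j,G_j).
\end{aligned}
$$
The left sides sum to at least $I(\mathbf X;\mathbf Z)$, and $I(X_j;Y_j|G_j)\le LC$. Choose $j$ uniformly at random, include it in $G$, and drop the subscripts. Then (6) gives
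$$
I(X;Y|G)\ge L(C-2\epsilon),\qquad I(X;Y|F,G)\le2L\epsilon. \tag{7}
$$

*The relay retains little noise.* We have $p(F_j|G_j,Y_j)=W^L(Z_j|U_j)$, while
$$
\begin{aligned}
p(F_j|G_j,X_j)&=p(S_j,Z_j\mid S_{j-1},Z^{j-1},\mathbf X)\\
&\ge p(Z_j\mid Z^{j-1},\mathbf X)\;p(S_{j-1},S_j\mid Z^j,\mathbf X).
\end{aligned}
$$
So in block $j$, the variable $A$ of Lemma 4 is at most $A'_j+A''_j$, where
$$
A'_j=\log\frac{W^L(Z_j|U_j)}{p(Z_j|Z^{j-1},\mathbf X)},\qquad A''_j=-\log p(S_{j-1},S_j|Z^j,\mathbf X).
$$

The pair of states takes at most $4^s=e^a$ values. Hence $Ee^{A''_j-a}\le1$, and (3) gives $E(A''_j-a)_+\le1$. We also have $Ee^{-A'_j}\le1$. Because the second link has capacity $C$, (6) gives
$$
\sum_jEA'_j=\Big(H(\mathbf Z)-\sum_jH(Z_j|U_j)\Big)-I(\mathbf X;\mathbf Z)\le2n\epsilon.
$$
Using (3) again and averaging over $j$, we obtain
$$
E(A-a)_+\le2L\epsilon+2. \tag{8}
$$

*Combining the bounds.* Lemma 4, with (7) and (8), gives an estimate $\hat X$ satisfying
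$$E(\gamma d(X,\hat X)-a)_+\le4L\epsilon+4.$$
Since $\gamma\beta L\ge2a$, Markov's inequality yields
$$
\Pr\{d(X,\hat X)>\beta L\}\le\frac{4L\epsilon+4}{a}=O\Big(\epsilon+\frac1s\Big).
$$

If $\epsilon\ge s^{-1/3}$, then $\epsilon\ge\sqrt{\log s/s}$ for large $s$, and we are done. Otherwise, the last probability is at most $\pi=s^{-1/4}$ for large $s$. Since $L=\Theta(s)$, this $\pi$ meets the conditions of Lemma 5. Comparing that lemma with (7) gives
$$
2\epsilon\ge c\sqrt{\frac{\log s}{4L}}.
$$
Hence $\epsilon\ge c_1\sqrt{\log s/s}$, where $c_1>0$ depends only on $W$. ∎
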